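\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{AssN}{Assumption (N)}
\newtheorem*{AssU}{Assumption (U)}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm d}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
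\newcommand{\ov}{\overline}
\newcommand{\lec}{\lesssim}

\begin{document}

\title{\bf When Frictions Add Up:\\ Optimal Volatility Estimation under Superposed Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High-frequency prices may be affected by many frictions at once. We determine the minimax exponent for estimating integrated volatility when the noise is the sum of a discrete component and any number of fractional components, with random and time-varying roughness and with arbitrary polynomial rates of shrinkage. The exponent is the value of an extremal problem for subharmonic functions. If no component shrinks, it is the probability that a planar Brownian motion escapes the set of possible Hurst parameters. The known rates for white noise and for rough noise are special cases. The threshold $H=\frac14$ survives any superposition, but the known rates do not: for an interval of Hurst parameters, $2H-\frac12$ is replaced by a much smaller value of Jacobi's zeta function. For uncorrelated frictions, a nonnegative fit of the volatility signature plot attains the optimal exponent without knowledge of the number, roughness or size of the components.
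\end{abstract}

\section{Introduction}\label{sec:intro}

We study the recovery of the integrated volatility $C=\int_0^1|\sigma_s|^2\,\dd s$ of a continuous It\^o semimartingale
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^tb_s\,\dd s+\int_0^t\sigma_s\cdot\dd W_s
\end{equation}
from the noisy observations
\begin{equation}\label{eq:Y}
Y_i=X_{i\De}+Z_{i\De}+\varepsilon_i,\qquad i=0,\dots,n,\quad\De=1/n.
\end{equation}
In finance, $X$ is the efficient log-price, $\varepsilon$ collects trade-specific frictions such as bid--ask bounces, and $Z$ collects frictions that persist in continuous time.

The attainable accuracy is known when there is one kind of noise. If $Z=0$ and $\varepsilon$ is white or weakly dependent, the optimal error is of order $\De^{1/4}$ \citep{GJ01,Zhang06,BN08,Jacod09,Reiss11,DX21}. \citet{CDL} found that volatility signature plots often diverge too slowly for such models. They proposed to take $\varepsilon=0$ and to let $Z$ behave locally like fractional Brownian motion (fBM) with a Hurst parameter $H<\frac12$. Their estimator of $C$ has error $\De^{2H-1/2}$ if $H>\frac14$. \citet{CDM} allowed for correlation between price and noise and proved a matching lower bound. If $H<\frac14$, no consistent estimator exists \citep{vZ07}.

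These results on rough noise rely on one exact power law, which is estimated and subtracted. Since the subtracted term is far larger than $C$, a small error in its shape can overwhelm the estimate. Yet the values of $H$ reported by \citet{CDL} vary widely over time, and there is no reason why different frictions should share an exponent. Those authors also leave open how to combine discrete and continuous noise, and what can be achieved if the noise shrinks. All of this leads to one question: \emph{how well can volatility be estimated under an arbitrary superposition of frictions?}

We answer this question at the level of the exponent. To give an example, suppose that non-shrinking discrete noise is present, and that $Z$ consists of any number of components whose Hurst parameters move in a compact set $\cH\subset(\frac14,\frac12)$. Let $\beta$ be a Brownian motion in $\bbc$ started at $\frac12$. Then the minimax error is $\De^{r+o(1)}$, where
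\begin{equation}\label{eq:escape}
r=\P\Bigl(\beta\text{ reaches }\{\Re z=-\tfrac14\}\text{ before it hits }\cH\cup\{\Re z=\min\cH+\tfrac14\}\Bigr).
\end{equation}
Without fractional noise, the second line lies at $\frac34$, and the classical exponent $\frac14$ is a gambler's ruin probability. Planar Brownian motion misses points but hits intervals. This is why finitely many power laws can be removed without loss in the exponent, while a continuum cannot.

Superpositions of fractional processes have been studied before. \citet{vZ07} settled the equivalence problem for finite sums of fBMs, \citet{MP23} estimated sums of a fixed number of fractional stable motions, and \citet{MS23} studied the path properties of multi-mixed fBM. Parametric Gaussian models with one signal and one noise term are analyzed by \citet{SS14} and \citet{ST23}. We know of no earlier minimax result for volatility with an unbounded number of fractional components.

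Section~\ref{sec:model} introduces the model. Section~\ref{sec:main} states the minimax theorem and evaluates the exponent. Section~\ref{sec:est} constructs the estimators, including an adaptive one, and Section~\ref{sec:disc} concludes. All proofs are in Appendices~\ref{app:sig}--\ref{app:low}.

\section{Model}\label{sec:model}

Let $W$ be a two-sided Brownian motion, of any finite dimension, with respect to a filtration $(\cF_t)_{t\in\R}$. The continuous noise is a sum of \emph{sources},
\begin{equation}\label{eq:Z}
Z_t=\sum_{m=1}^M\De^{\ga_m/2}\int_{-\infty}^t\Bigl((t-s)_+^{H^m_s-1/2}-(-s)_+^{H^m_s-1/2}\Bigr)\rho^m_s\cdot\dd W_s .
\end{equation}
Source $m$ has a roughness process $H^m$, a vector-valued volatility process $\rho^m$ and a deterministic shrinkage exponent $\ga_m\ge0$. It is non-shrinking if $\ga_m=0$. Integrals with a random exponent of this type go back to \citet{AEH18}; see also \citet{MW25}. We treat the efficient price as source $0$, with $\rho^0=\sigma$, $H^0=\frac12$ and $\ga_0=0$, and we write $c^{mm'}_s=\rho^m_s\cdot\rho^{m'}_s$.

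A \emph{noise profile} is a pair $\cN=(\cK,\ga_*)$, where $\cK$ is a compact, possibly empty, subset of $((0,1)\setminus\{\frac12\})\times[0,\infty)$ and $\ga_*\in[0,\infty]$. The set $\cK$ lists the possible combinations of roughness and shrinkage, and $\ga_*$ is the shrinkage exponent of the discrete noise. The value $\ga_*=\infty$ means that $\varepsilon=0$. We also fix a constant $L\ge2$.

\begin{AssN}
The observations are given by \eqref{eq:X}, \eqref{eq:Y} and \eqref{eq:Z}, where:
\begin{enumerate}
\item[(i)] The processes $b$, $\rho^m$ and $H^m$ are predictable, $\E[b_s^2]\le L$ and $\sum_{m=0}^M|\rho^m_s|\le L$.
\item[(ii)] We have $(H^m_s,\ga_m)\in\cK$ for $m\ge1$. Whenever $m\ne m'$ and $c^{mm'}_s\ne0$, the midpoint of $(H^m_s,\ga_m)$ and $(H^{m'}_s,\ga_{m'})$ also belongs to $\cK$.
\item[(iii)] If $s,s'\in[-1,1]$ lie in the same interval $((i-1)\De,i\De)$, then
\[
\E\sum_{(m,m')\ne(0,0)}\Bigl(|c^{mm'}_s-c^{mm'}_{s'}|+|c^{mm'}_s||H^m_s-H^m_{s'}|\Bigr)\le L\De^{1/2}.
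\]
\item[(iv)] Conditionally on $\cF_1$, the sequence $(\varepsilon_i)$ is centered and $L$-dependent, with variances at most $L\De^{\ga_*}$.
\end{enumerate}
\end{AssN}

Let $\cM_n(\cN)$ be the class of all models that satisfy Assumption (N) at stage $n$. All ingredients may depend on $n$, and there is no bound on $M$.

\begin{Remark}
After localization, the model of \citet{CDL} belongs to this class with $\cK=\{(H,0)\}$ and $\ga_*=\infty$, because the smooth part of their kernel can be moved into the drift. Correlation with the price, as in \citet{CDM}, adds the point $(\frac H2+\frac14,0)$ to $\cK$. Condition (iii) holds for It\^o semimartingale coefficients after localization. It also holds for any coefficients that change only at observation times. If the price is uncorrelated with the sources, no regularity is required of $\sigma$, so rough volatility is covered. We allow $H>\frac12$ as well, since it needs no extra work.
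\end{Remark}

A source $(H,\ga)$ contributes a term of order $\De^\ga h^{2H-1}$ to the realized variance on the time scale $h$. After averaging over windows of length $h$, the discrete noise contributes $\De^{1+\ga_*}h^{-2}$, as if it had $H=-\frac12$. We therefore define
\begin{equation}\label{eq:f}
\cP=\cK\cup\{(\tfrac12,0)\}\cup\{(-\tfrac12,1+\ga_*)\},\qquad f(h)=\max_{(H,\ga)\in\cP}\De^\ga h^{2H-1},
\end{equation}
where the last point of $\cP$ is omitted if $\ga_*=\infty$. Throughout, $\ell=\log n$. Constants in $\lec$ may depend on $\cN$, $L$ and fixed auxiliary parameters, but not on $n$, $h$ or the model in $\cM_n(\cN)$.

\section{The minimax exponent}\label{sec:main}

Call a subharmonic function $v\colon\bbc\to[-\infty,\infty)$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $v(H)\le\ga$ for all $(H,\ga)\in\cK$;
\item[(A2)] $v\le\ga$ on the line $\{\Re z=H+\frac14\}$ for all $(H,\ga)\in\cP$;
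\item[(A3)] $v(z)-2\max(-\Re z,0)$ is bounded from above.
\end{enumerate}
The \emph{exponent} of the profile is
\begin{equation}\label{eq:r}
r=r(\cN)=\sup\{v(\tfrac12):v\text{ is admissible}\}.
\end{equation}
Since $v=0$ is admissible, $r\ge0$. Our main result is the following.

\begin{Theorem}\label{thm:main}
For every noise profile $\cN$, every $\delta>0$ and all large $n$,
\[
\frac{\De^{r}}{(\log n)^4}\ \lec\ \inf_{\wh C}\ \sup_{\cM_n(\cN)}\E\bigl[|\wh C-C|\bigr]\ \lec\ \De^{r-\delta},
\]
where the infimum is over all measurable functions of $Y_0,\dots,Y_n$. The lower bound already holds for two Gaussian models with constant coefficients and $O(\log n)$ independent sources. The total variation distance between these two models tends to $0$.
\end{Theorem}

The next theorem evaluates $r$. Jacobi's zeta function with modulus $\kappa\in(0,1)$ is
\[
\operatorname{zn}(\phi,\kappa)=\int_0^\phi\frac{1-\kappa^2\sin^2t-e_\kappa}{\sqrt{1-\kappa^2\sin^2t}}\,\dd t,
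\]
where the constant $e_\kappa$ is determined by $\operatorname{zn}(\frac\pi2,\kappa)=0$.

\begin{Theorem}\label{thm:r}
\begin{enumerate}
\item[(i)] We have
\[
r\le\max_{\theta\in[0,1]}\ \min_{(H,\ga)\in\cP}\bigl(\ga+(2H-\tfrac12)\theta\bigr)\le\tfrac12 .
\]
The first inequality is an equality if $\cK$ is finite.
\item[(ii)] We have $r>0$ if and only if $\cK$ contains no point $(H,0)$ with $H\le\frac14$.
\item[(iii)] Let $\cK=\cH\times\{0\}$ and suppose that $H_-=\min(\cH\cup\{\frac12\})>\frac14$. Let $\beta$ be a planar Brownian motion started at $\frac12$, and let $T$ be its hitting time of $\cH\cup\{\Re z=H_-+\frac14\}$. Then
\[
r=\begin{cases}\P(\Re\beta\text{ reaches }-\tfrac14\text{ before }T)&\text{if }\ga_*=0,\\ 2\,\E[\Re\beta_T]-1&\text{if }\ga_*=\infty.\end{cases}
\]
\item[(iv)] If $\cK=[H_-,H_+]\times\{0\}$ with $\frac14<H_-<H_+<\frac12$ and $\ga_*=\infty$, then
\[
r=\tfrac12\operatorname{zn}\Bigl(\arcsin\frac{4H_--1}{\kappa},\kappa\Bigr),\qquad\kappa=1-4(H_+-H_-).
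\]
\end{enumerate}
\end{Theorem}

\begin{table}[ht]
\centering
\caption{Special cases of Theorem~\ref{thm:r} (i).}\label{tab}
\begin{tabular}{lccc}
\toprule
Noise&$\cK$&$\ga_*$&$r$\\
\midrule
None&$\emptyset$&$\infty$&$1/2$\\
Discrete&$\emptyset$&$\ga_*$&$\frac{1+\ga_*}4\wedge\frac12$\\[2pt]
Rough, $\frac14<H<\frac12$&$\{(H,0)\}$&$\infty$&$2H-\frac12$\\[2pt]
Rough and discrete, $\frac14<H<\frac12$&$\{(H,0)\}$&$0$&$\frac{4H-1}{4H+2}$\\[2pt]
Rough and shrinking, $H\le\frac14$&$\{(H,\ga)\}$&$\infty$&$\frac{\ga}{2-4H}\wedge\frac12$\\
\bottomrule
\end{tabular}
\end{table}

\begin{Remark}
The first three rows of Table~\ref{tab} are known. The last two give the optimal exponents for the problems raised in Appendix~A and Section~7 of \citet{CDL}. Part (ii) shows that their threshold $\frac14$ does not depend on having a single or a constant Hurst parameter. Their rate does depend on it. For $H_-=0.35$, the exponent is $0.20$ if $H_+=H_-$. By part (iv), it drops to about $0.12$ if $H_+=0.36$ and to about $0.05$ if $H_+=0.45$.
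\end{Remark}

\begin{Remark}
The lower bound uses a number of sources that may grow like $\log n$, and we do not claim it for a bounded number of sources with regular coefficients. However, if $\cK=\cH\times\{0\}$ and condition (iii) of Assumption (N) is dropped, then one source suffices. Let its roughness and volatility cycle through the $M$ values of a least favorable model, with the volatility multiplied by $\sqrt M$. For fixed $n$, the covariance matrix of the observations converges to that of this model as the period tends to $0$.
\end{Remark}

Let us explain where \eqref{eq:r} comes from. A weighted average of the signature plot over all time scales multiplies a source of roughness $H$ by a factor that is an entire function of $H$. The logarithm of its modulus, suitably normalized, is the function $v$. Then (A1) controls the bias, (A2) controls the sampling error, and (A3) expresses that only scales between $\De$ and $1$ are available. Two difficulties must be overcome:
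\begin{enumerate}
\item[(i)] Every admissible $v$ must be realized, approximately, by actual weights. We obtain these weights from H\"ormander's $L^2$ estimate for the $\ov\partial$-equation.
\item[(ii)] No other estimator may do better. We use separation to find two mixtures with almost equal signature plots, and we compare the resulting Gaussian laws scale by scale.
\end{enumerate}
The duality in (ii) is the optimal recovery principle of \citet{Donoho94}. Harmonic measure is the classical tool for the stability of analytic continuation \citep[see][]{Tref20}, and complex analysis was used to find minimax rates in a different problem by \citet{PSW17}.

\section{Estimating integrated volatility}\label{sec:est}

\subsection{Rate-optimal linear estimators}

We first construct a signature plot that is not biased by the discrete noise. Let $\psi(x)=\exp(-1/(x(1-x)))$ on $(0,1)$ and $\psi=0$ elsewhere. For $h\in[\ell^3\De,\frac18]$, $k=h/\De$ and $p\in\{0,1,2,3\}$, let $w_p(j)$ be the probability weights on the integers that are proportional to $\psi(j/k-2p)$. Define
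\[
V(h)=\frac1{2k}\sum_{i=0}^{n-\lceil7k\rceil}\bigl(\ov Y{}^3_i-\ov Y{}^0_i\bigr)\bigl(\ov Y{}^2_i-\ov Y{}^1_i\bigr),\qquad\ov Y{}^p_i=\sum_jw_p(j)Y_{i+j}.
\]
This combines pre-averaging \citep{Jacod09} with products of differences that share no observation, a device also used by \citet{LL22}.

\begin{Proposition}\label{prop:sig}
Under Assumption (N), there is a random signed measure $\mu$ on $\cK$ with $|\mu|(\cK)\lec1$ such that, for large $n$ and all $h\in[\ell^3\De,\frac18]$,
\[
\E\bigl[|V(h)-S(h)|\bigr]\lec\ell\,h^{1/2}f(h),\qquad\text{where}\quad S(h)=C+\int_\cK\De^\ga h^{2H-1}\,\mu(\dd H,\dd\ga).
\]
If $c^{mm'}=0$ for all $m\ne m'$, then $\mu$ lies between two positive constant multiples of $\sum_{m\ge1}\int_0^1|\rho^m_s|^2\delta_{(H^m_s,\ga_m)}\,\dd s$.
\end{Proposition}

The upper bound in Theorem~\ref{thm:main} is attained by
\begin{equation}\label{eq:lin}
\wh C^{\mathrm{lin}}=\int\varphi(u)V(e^{-u})\,\dd u,
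\end{equation}
with the deterministic weights $\varphi$ of Lemma~\ref{lem:weights}. This is a multi-scale estimator in the spirit of \citet{Zhang06}.

\subsection{Feasible implementation}

The weights in \eqref{eq:lin} depend on $\cN$. For uncorrelated sources, it is not necessary to know $\cN$ or to compute these weights. Let $\RV=\sum_{i=1}^n(Y_i-Y_{i-1})^2$, let $h'$ be the smallest number of the form $2^{-i}$ with $h'\ge h$, and put
\begin{gather*}
\wh f(h)=1+|V(h')|+(\De/h)^2\,\RV,\\
Q(c,\nu)=\int_{\ell^3\De}^{1/8}\frac{\bigl|V(h)-c-\int h^{2H-1}\,\nu(\dd H)\bigr|}{h^{1/2}\wh f(h)}\,\frac{\dd h}h .
\end{gather*}
Let $Q(c)$ be the infimum of $Q(c,\nu)$ over all finite \emph{nonnegative} measures $\nu$ on $\{H\in[0,1]:|2H-1|\ge1/\ell\}$. Our estimator is any measurable $\wh C$ with $Q(\wh C)\le\inf_cQ(c)+1$. Finding it is a convex problem without a penalty parameter. We also define the interval $\wh I(\delta)=\{c\in\R:Q(c)<\De^{-\delta}\}$.

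\begin{AssU}
The $n$th model belongs to $\cM_n(\cN)$ and has $c^{mm'}=0$ for $m\ne m'$. For every $\delta>0$, with probability tending to $1$,
\begin{equation}\label{eq:U}
1+\sum_{m\ge1}\De^{\ga_m}\int_0^1|\rho^m_s|^2h^{2H^m_s-1}\,\dd s+(\De/h)^2\,\RV\ \ge\ \De^\delta f(h)\qquad\text{for all }h\in[\De,1].
\end{equation}
\end{AssU}

Condition \eqref{eq:U} says that the profile does not overstate the size of the noise. It holds, for instance, if the coefficients do not depend on $n$, $\cK$ is the support of $\mu$, and $\varepsilon$ is $\De^{\ga_*/2}$ times a fixed nondegenerate i.i.d.\ sequence independent of $\cF_1$. The least favorable models of Theorem~\ref{thm:main} satisfy Assumption (U), so the exponent in the next theorem cannot be improved.

\begin{Theorem}\label{thm:adapt}
Let $\cN$ be any noise profile and consider any sequence of models that satisfies Assumption (U). For every $\delta>0$, with probability tending to $1$,
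\[
\{C,\wh C\}\subset\wh I(\delta)\subset\bigl[C-\De^{r(\cN)-2\delta},\,C+\De^{r(\cN)-2\delta}\bigr].
\]
\end{Theorem}

Thus a single estimator attains the optimal exponent for all profiles at once, and it comes with confidence intervals whose length adapts. In particular, protection against a continuum of frictions costs nothing in the exponent when there is in fact only one friction, or none. The reason is positivity: spurious sources cannot cancel one another. The same principle is familiar from the recovery of positive measures from moments \citep[see][]{dCG12}.

\section{Conclusion and future directions}\label{sec:disc}

The extremal problem \eqref{eq:r} gives the optimal exponent of volatility estimation under discrete, fractional and superposed noise, whether shrinking or not. A polynomial rate is possible exactly when every source with $H\le\frac14$ shrinks. Its exponent depends on the whole set of possible roughness parameters, and not only on the smallest one.

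Our bounds match up to a factor $\De^{o(1)}$. Exact logarithmic factors and a limit distribution for $\wh C$ remain open. Theorem~\ref{thm:main} covers correlated sources, but Theorem~\ref{thm:adapt} does not, because $\mu$ may then be signed. We have not treated jumps, rounding or irregular sampling, and we have not studied finite-sample performance.

\appendix

\section{Proof of Proposition~\ref{prop:sig}}\label{app:sig}

We use freely that $f\ge1$ and that $f(h)\asymp f(\wt h)$ whenever $h\asymp\wt h$.

\subsection{Estimates for fractional kernels}

For $h\in[\De,1]$, let $d_H(x)=(x+h)_+^{H-1/2}-x_+^{H-1/2}$, with $d_{1/2}=\mathbf 1_{(-h,0]}$. By scaling,
\begin{equation}\label{eq:Theta}
\int_\R d_H(x)d_{H'}(x)\,\dd x=\Theta(H,H')\,h^{H+H'}
\end{equation}
for a continuous function $\Theta$ on $(0,1)^2$ with $\Theta(H,H)>0$. Fix $\eta\in(0,\frac12)$ such that all Hurst parameters in $\cK$ lie in $(\eta,1-\eta)$, and set
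\[
\ov d(y)=(y+1)^{\eta-1/2}\mathbf 1_{(-1,0]}(y)+y^{\eta-1/2}\mathbf 1_{(0,1]}(y)+y^{-1}\mathbf 1_{(1,\infty)}(y).
\]

\begin{Lemma}\label{lem:ker}
Let $(H,\ga)$ and $(H',\ga)$ belong to $\cK\cup\{(\frac12,0)\}$. For $x\le2$ and $0<y\le2$,
\begin{align}
\De^{\ga/2}|d_H(x)|&\lec f(h)^{1/2}\,\ov d(x/h),\label{eq:k1}\\
\De^{\ga/2}|d_H(x)-d_{H'}(x)|&\lec\ell\,|H-H'|\,f(h)^{1/2}\,\ov d(x/h),\label{eq:k2}\\
\De^\ga\int_y^\infty d_H(t)^2\,\dd t&\lec hf(h)\min(1,h/y).\label{eq:k3}
\end{align}
Moreover, $|d_H(x)|\le hx^{-1/2-\eta}$ for $x\ge1$.
\end{Lemma}

\begin{proof}
We have $\De^{\ga/2}h^{H-1/2}\le f(h)^{1/2}$. For $x\le h$, bounding the two powers in $d_H$ separately gives \eqref{eq:k1}. For $x>h$, the mean-value theorem gives $|d_H(x)|\le hx^{H-3/2}$, which proves the last claim. For $h<x\le2$, this bound is at most $h^{H-1/2}h/x$ if $H\le\frac12$ and at most $2h/x$ if $H>\frac12$. This completes \eqref{eq:k1}.

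The same arguments apply to the derivative with respect to $H$ at any value between $H$ and $H'$. Differentiation adds a logarithm. It is $O(\ell)$ for $h<x\le2$, and near the two singularities its excess over $\ell$ is absorbed by the strict inequality $\eta<\min H$. This gives \eqref{eq:k2}. For \eqref{eq:k3}, use \eqref{eq:k1} on $[y,2]$ and the last claim on $(2,\infty)$.
\end{proof}

\subsection{Details of the proof}

Let $U=X+Z$. Writing $\mathrm{mid}^{mm'}_s$ for the midpoint of $(H^m_s,\ga_m)$ and $(H^{m'}_s,\ga_{m'})$, define
\[
\mu_0=\sum_{(m,m')\ne(0,0)}\int_0^1c^{mm'}_s\,\Theta(H^m_s,H^{m'}_s)\,\delta_{\mathrm{mid}^{mm'}_s}\,\dd s.
\]
By Assumption (N), this is a signed measure on $\cK$ with $|\mu_0|(\cK)\lec1$.

\begin{Lemma}\label{lem:RV}
Let $j\in\{1,\dots,n\}$, $h=j\De$ and $I=\{i_0,\dots,i_1\}$, where $0\le i_0\le8j$ and $n-8j\le i_1\le n-j$. Then $\E[(U_{i\De+h}-U_{i\De})^2]\lec hf(h)$ for $0\le i\le n-j$, and
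\[
\E\biggl|\frac1j\sum_{i\in I}(U_{i\De+h}-U_{i\De})^2-C-\int\De^\ga h^{2H-1}\,\dd\mu_0\biggr|\lec\ell\,h^{1/2}f(h).
\]
\end{Lemma}

\begin{proof}
Write $f=f(h)$, $\ov d_i(s)=\ov d((i\De-s)/h)$ and
\[
D_i(s)=\sum_{m=0}^M\De^{\ga_m/2}d_{H^m_s}(i\De-s)\rho^m_s,\qquad\xi_i(t)=\int_{-1}^tD_i(s)\cdot\dd W_s.
\]
By \eqref{eq:k1}, $|D_i(s)|\lec f^{1/2}\ov d_i(s)$ on $[-1,1]$, so $\E[\xi_i(t)^2]\lec hf$. The increment $U_{i\De+h}-U_{i\De}$ differs from $\xi_i(1)$ by the drift and by an integral over $(-\infty,-1)$. Both have $L^2$-norm $O(h)$, the latter by the last claim of Lemma~\ref{lem:ker}. This proves the first assertion. It also shows that replacing the increments by $\xi_i(1)$ causes an $L^1$-error $\lec(n/j)h(hf)^{1/2}\le h^{1/2}f$. By It\^o's formula,
\begin{equation}\label{eq:ito}
\frac1j\sum_{i\in I}\xi_i(1)^2=\frac2j\int_{-1}^1\sum_{i\in I}\xi_i(s)D_i(s)\cdot\dd W_s+\frac1j\sum_{i\in I}\int_{-1}^1|D_i(s)|^2\,\dd s.
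\end{equation}

\emph{The martingale term.} Since $\int\ov d(x)\ov d(x+y)\,\dd x\lec\log(2+|y|)/(1+|y|)$, we have $\int(\sum_i\ov d_i)^2\,\dd s\lec hnj\ell^2$. By It\^o's isometry and Minkowski's inequality, the second moment of the first term in \eqref{eq:ito} is $\lec j^{-2}\cdot hf\cdot f\cdot hnj\ell^2=\ell^2hf^2$.

\emph{The bracket term.} We have $|D_i(s)|^2=|\sigma_s|^2\mathbf 1_{[i\De,i\De+h)}(s)+\Psi_s(i\De-s)$, where
\[
\Psi_s(x)=\sum_{(m,m')\ne(0,0)}c^{mm'}_s\De^{(\ga_m+\ga_{m'})/2}d_{H^m_s}(x)d_{H^{m'}_s}(x).
\]
The first part contributes $C+O(h)$. In the second part, replace $\Psi_s$ by the average of $\Psi_{s'}$ over the sampling interval that contains $s$. By \eqref{eq:k1}, \eqref{eq:k2} and Assumption (N)(iii), the $L^1$-error is $\lec\ell\De^{1/2}f\,j^{-1}\sum_i\int\ov d_i^{\,2}\,\dd s\lec\ell\De^{1/2}f$.

As $s$ runs through one sampling interval and $i$ through $I$, the point $i\De-s$ sweeps an interval exactly once. So the replaced term equals
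\[
\frac1h\int_{-1}^1\int_{J_s}\Psi_s(x)\,\dd x\,\dd s,
\]
where $J_s$ is an interval whose endpoints are within $9h$ of $-s$ and $1-s$. Now replace $J_s$ by $\R$ if $s>0$ and by $\emptyset$ if $s<0$. Let $y$ be the distance from $s$ to $\{0,1\}$. Because $\Psi_s$ vanishes on $(-\infty,-h]$, \eqref{eq:Theta} and \eqref{eq:k3} show that the inner integral changes by $\lec hf\min(1,h/y)$. The total change is therefore $\lec\ell hf$. By \eqref{eq:Theta}, what remains is $\int\De^\ga h^{2H-1}\,\dd\mu_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sig}]
Split the two factors in the $i$th term of $V(h)$ as $A^U_i+A^\varepsilon_i$ and $B^U_i+B^\varepsilon_i$. Given $\cF_1$, the variables $A^\varepsilon_i$ and $B^\varepsilon_i$ are centered with variance $\lec\De^{\ga_*}/k\le hf(h)$. They are also conditionally independent, because the four windows are at distance at least $k>L$. By Lemma~\ref{lem:RV}, $A^U_i$ and $B^U_i$ have second moments $\lec hf(h)$. Hence the variables
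\[
A^\varepsilon_iB^U_i+A^U_iB^\varepsilon_i+A^\varepsilon_iB^\varepsilon_i
\]
are conditionally centered and $8k$-dependent, with second moments $\lec(hf(h))^2$. Their contribution to $V(h)$ has $L^2$-norm $\lec k^{-1}(nk)^{1/2}hf(h)=h^{1/2}f(h)$.

For $A^U_iB^U_i$, draw $j_p$ independently from $w_p$ and apply the identity
\[
2(y_3-y_0)(y_2-y_1)=(y_3-y_1)^2+(y_2-y_0)^2-(y_3-y_2)^2-(y_1-y_0)^2
\]
to $y_p=U_{(i+j_p)\De}$. All four lags lie in $[k,5k]$. By Lemma~\ref{lem:RV}, up to an $L^1$-error $\lec\ell h^{1/2}f(h)$, we obtain $V(h)=\varpi_k(\frac12)C+\int\varpi_k(H)\De^\ga h^{2H-1}\,\dd\mu_0$, where
\[
\varpi_k(H)=\frac1{4k^{2H}}\E\bigl[(j_3-j_1)^{2H}+(j_2-j_0)^{2H}-(j_3-j_2)^{2H}-(j_1-j_0)^{2H}\bigr].
\]
The functions $\psi(x)\psi(y)(c+x-y)^{2H}$ with $c\in\{2,4\}$ belong to the Gevrey class of order $2$, uniformly in $H\in[0,1]$. Their Fourier transforms therefore decay like $\exp(-c'|\cdot|^{1/2})$ for some $c'>0$. Since $k\ge\ell^3$, Poisson summation gives $\varpi_k=\varpi+O(\De)$ uniformly, where
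\[
\varpi(H)=\tfrac12\E\bigl[(4+\Xi)^{2H}-(2+\Xi)^{2H}\bigr]
\]
and $\Xi$ is the difference of two independent variables with density proportional to $\psi$. The function $\varpi$ is continuous and positive on $(0,1)$, and $\varpi(\frac12)=1$. The proposition follows with $\dd\mu=\varpi\,\dd\mu_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:r}}\label{app:r}

From now on, we use the coordinates $s=1-2z$, $x=\Re s$, $a=1-2H$ and $u=\log(1/h)$. We regard $\cK$ and $\cP$ as sets of pairs $(a,\ga)$. The price is then $(0,0)$, the discrete noise is $(2,1+\ga_*)$, and $0<|a|<1$ on $\cK$. We have $r=\sup v(0)$, where $v$ runs through the subharmonic functions with
\begin{enumerate}
\item[(A1)] $v(a)\le\ga$ for $(a,\ga)\in\cK$;
\item[(A2)] $v\le\ga$ on $\{x=a-\frac12\}$ for $(a,\ga)\in\cP$;
\item[(A3)] $v(s)\le\mathrm{const}+x_+$.
\end{enumerate}
The error scale $h^{1/2}f(h)$ becomes
\begin{equation}\label{eq:tau}
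\tau(u)=\max_{(a,\ga)\in\cP}\De^\ga e^{(a-1/2)u}.
\end{equation}
For standard facts on subharmonic functions, see \citet{Ransford}.

\begin{proof}[Proof of Theorem~\ref{thm:r}]
(i) Let $v$ be admissible with $v(0)>-\infty$. By the three-lines theorem, $v^*(x)=\sup_{\Re s=x}v(s)$ is finite and convex. By (A3), its slopes lie in $[0,1]$. If $\theta$ is a subgradient at $0$, then
\[
v(0)+\theta(a-\tfrac12)\le v^*(a-\tfrac12)\le\ga\qquad\text{for all }(a,\ga)\in\cP.
\]
This is the first inequality. The second follows from $(0,0)\in\cP$. If $\cK$ is finite, $\theta\in[0,1)$ and $\epsilon>0$ is small, then
\[
v(s)=\min_{\cP}\bigl(\ga+(\tfrac12-a)\theta\bigr)+\theta x+\epsilon\sum_{(a,\ga)\in\cK}\bigl(\log|e^s-e^a|-3\bigr)
\]
is admissible, because each summand is negative for $x\le\frac32$ and equals $-\infty$ at $s=a$. Let $\epsilon\to0$ and take the supremum over $\theta$.

For the remaining parts, let $x_0<0$ and let $A'\not\ni0$ be a finite union of nondegenerate compact real intervals. Let $T'$ be the exit time of planar Brownian motion from the domain $\{x>x_0\}\setminus A'$, and set
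\[
g(s)=x-\E_s[\Re\beta_{T'}].
\]
This function is harmonic in the domain and vanishes outside it. It is continuous because all boundary points are regular. In the domain, $\Re\beta-x_0$ stopped at $T'$ is a nonnegative supermartingale, so $0\le g\le(x-x_0)_+$. Hence $g$ is subharmonic on $\bbc$. As $g$ is unbounded, it is strictly positive in the domain.

(ii) If $\cK$ contains a point $(a,0)$ with $a\ge\frac12$, then $r=0$ by (i). Otherwise, compactness gives $\delta\in(0,\frac12)$ such that $|a|\ge\delta$ on $\cK$ and every $(a,\ga)\in\cP$ has $a-\frac12\le-\delta$ or $\ga\ge\delta$. Take $x_0=-\delta$ and $A'=[-1,-\delta]\cup[\delta,1]$. Then $\delta g/2$ is admissible and positive at $0$.

(iii) Let $A=1-2\cH$ and $x_0=\frac12-2H_-$. In the new coordinates, $\beta$ starts at $0$ and $T$ is the exit time from $\{x>x_0\}\setminus A$. Every admissible $v$ is nonpositive on the boundary of this domain. Let $A'\subset(-1,\frac12)$ be a closed real neighborhood of $A$ as above. As $A'$ shrinks to $A$, we have $T'\uparrow T$ by continuity of the paths.

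Suppose that $\ga_*=\infty$. For admissible $v$, the function $v(s)-x$ is subharmonic and bounded above on $\{x\ge x_0\}$. Thus $v(0)\le-\E_0[\Re\beta_T]$. Conversely, $g$ is admissible, and $g(0)\to-\E_0[\Re\beta_T]$ by bounded convergence. In the original coordinates, this is the stated formula.

Suppose that $\ga_*=0$. An admissible $v$ is bounded above on $\{x\le\frac32\}$ and is at most $1$ on $\{x=\frac32\}$. Thus $v(0)\le\P_0(\Re\beta\text{ reaches }\frac32\text{ before }T)$. Conversely, define
\[
v(s)=\P_s(\Re\beta\text{ reaches }\tfrac32\text{ before }T')\quad\text{for }x\le\tfrac32,\qquad v(s)=x-\tfrac12\quad\text{for }x>\tfrac32.
\]
Gambler's ruin in $[\frac12,\frac32]$ shows that $v\ge x-\frac12$ everywhere, with equality on $\{x=\frac32\}$. So $v$ has the sub-mean property on this line. It has it elsewhere for the same reasons as $g$. Hence $v$ is admissible, and it remains to let $A'$ shrink to $A$.

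(iv) The map $\zeta=2(s-x_0)$ sends the domain in (iii) to $\{\Re\zeta>0\}\setminus[\kappa,1]$, and it sends $0$ to $4H_--1\in(0,\kappa)$. Consider
\[
\wt g(s)=\frac12\Re\int_0^\zeta\frac{1-e_\kappa-t^2}{\sqrt{(\kappa^2-t^2)(1-t^2)}}\,\dd t,
\]
with the root positive on $(0,\kappa)$. For $\zeta=\kappa\sin\phi$, this equals $\frac12\operatorname{zn}(\phi,\kappa)$, so it vanishes at $\zeta=\kappa$. The differential is purely imaginary along the imaginary axis and along both sides of $[\kappa,1]$. Therefore $\wt g$ is single-valued, harmonic and zero on the boundary. The integrand is $1+O(|t|^{-2})$ at infinity, so $\wt g(s)-x$ is bounded. It follows that $\wt g(0)=-\E_0[\Re\beta_T]=r$.
\end{proof}

\section{Proofs of the upper bound in Theorem~\ref{thm:main} and of Theorem~\ref{thm:adapt}}\label{app:up}

We use the one-dimensional case of Theorem~4.4.2 in \citet{Hor}: if $\Phi$ is subharmonic on $\bbc$ and $\int|q|^2e^{-\Phi}<\infty$, then $\ov\partial y=q$ has a solution with
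\begin{equation}\label{eq:hor}
\int|y|^2e^{-\Phi}(1+|s|^2)^{-2}\le\int|q|^2e^{-\Phi}.
\end{equation}
The integrals are taken with respect to area. Prescribing a value by a logarithmic singularity of $\Phi$, as we do below, is the standard H\"ormander--Bombieri argument.

\begin{Lemma}\label{lem:weights}
Let $\delta>0$. For large $n$, there is a real $C^2$-function $\varphi$, supported in $[\log8,\ell-3\log\ell]$, such that $F(s)=\int\varphi(u)e^{su}\,\dd u$ satisfies $F(0)=1$, $F\ge0$ on $\R$, and
\[
\max_{(a,\ga)\in\cK}\De^\ga F(a)+\sup_u\bigl(|\varphi(u)|+|\varphi''(u)|\bigr)\tau(u)\lec\De^{r-\delta}.
\]
\end{Lemma}

\begin{proof}
We may assume that $\delta<1$. Let $\epsilon=\delta/3$ and fix an admissible $v$ with $v(0)>r-\epsilon$. Let $v^+(s)$ be the supremum of $v$ over the two discs of radius $2\varrho$ around $s$ and $\ov s$. If $\varrho>0$ is small, then $v^+$ satisfies (A1)--(A3) with $\ga+\epsilon$ in place of $\ga$. For (A1), this follows from upper semicontinuity and the compactness of $\cK$. For (A2), it follows from the Lipschitz continuity of the function $v^*$ in Appendix~\ref{app:r}.

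Let $\wt v\ge v$ be a radial mollification of $v$ with radius $\varrho$. It is smooth and subharmonic. Choose a smooth cutoff $\chi$ that equals $1$ near $0$ and has compact support in $\{\wt v>r-\epsilon\}$. None of these objects depends on $n$.

Put $\Lambda=(1-\epsilon)\ell$ and apply \eqref{eq:hor} with $q=\ov\partial\chi$ and $\Phi=\Lambda\wt v+2\log|s|$. The right-hand side is $\lec e^{-\Lambda(r-\epsilon)}$. The solution $y$ is holomorphic near $0$, where $|s|^{-2}$ is not integrable, so $y(0)=0$. Thus $G=\chi-y$ is entire, $G(0)=1$, and
\[
\int|G|^2e^{-\Lambda\wt v}(1+|s|^2)^{-3}\lec e^{-\Lambda(r-\epsilon)}.
\]
The sub-mean inequality for $|G|^2$ on discs of radius $\varrho$ yields $|G(s)|^2\lec(1+|s|)^6e^{\Lambda(v^+(s)-r+\epsilon)}$. Define
\[
F(s)=G(s)\,\ov{G(\ov s)}\,e^{3s}\Bigl(\frac{e^s-1}s\Bigr)^{10}.
\]
Then $F$ is entire, $F(0)=1$, $F\ge0$ on $\R$, and
\begin{equation}\label{eq:F}
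|F(s)|\lec(1+|s|)^{-4}\,e^{3x+10x_+}\,e^{\Lambda(v^+(s)-r+\epsilon)}.
\end{equation}

By Cauchy's theorem, $\varphi(u)=(2\pi\mathrm i)^{-1}\int_{\Re s=x}F(s)e^{-su}\,\dd s$ does not depend on $x$. It is real and of class $C^2$, and $F$ is its transform by Fourier inversion. Letting $x\to-\infty$ and $x\to\infty$ and using (A3), we see that $\varphi$ vanishes outside $[3,\Lambda+13]$. For large $n$, this gives the required support.

Since $\ga\ge0$ and $r\le\frac12$, we have $e^{\Lambda(\ga-r+2\epsilon)}\le\De^{-\ga}\De^{r-\delta}$. So \eqref{eq:F} at $s=a$ gives the bound on $\De^\ga F(a)$. Taking $x=a-\frac12$ gives
\[
|\varphi(u)|+|\varphi''(u)|\lec e^{-(a-1/2)u}\De^{-\ga}\De^{r-\delta}
\]
uniformly in $(a,\ga)\in\cP$. By \eqref{eq:tau}, this is the remaining bound.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We have $\int\varphi(u)S(e^{-u})\,\dd u=C+\int\De^\ga F(a)\,\dd\mu$. By Proposition~\ref{prop:sig} and Lemma~\ref{lem:weights},
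\[
\E\bigl[|\wh C^{\mathrm{lin}}-C|\bigr]\lec\max_\cK\De^\ga F(a)+\ell\int|\varphi|\tau\,\dd u\lec\ell^2\De^{r-\delta}.
\]
As $\delta$ is arbitrary, the factor $\ell^2$ can be dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Let $\epsilon=\delta/4$. All statements below hold with probability tending to $1$.

\emph{Step 1: $\De^\epsilon f\le\wh f\le\De^{-\epsilon}f$ on $[\ell^3\De,\frac18]$.} There are $O(\ell)$ dyadic scales $h'$. By Proposition~\ref{prop:sig} and Markov's inequality, $|V(h')-S(h')|\le\ell^3h'^{1/2}f(h')$ for all of them. Moreover, $S\lec f$, $\E[\RV]\lec f(\De)$ and $(\De/h)^2f(\De)\le f(h)$. This gives the upper bound.

If $h>\De^{\epsilon/2}$, the lower bound follows from $f(h)\le h^{-2}$ and $\wh f\ge1$. If $h\le\De^{\epsilon/2}$, we use \eqref{eq:U} and the last statement of Proposition~\ref{prop:sig}, which give
\[
1+S(h')+(\De/h)^2\RV\gtrsim\De^{\epsilon/8}f(h).
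\]
Since $|V(h')-S(h')|\lec\ell^3\De^{\epsilon/4}f(h)$, the lower bound follows again.

\emph{Step 2: coverage.} Let $\nu_0$ be the image of $\De^\ga\mu(\dd a,\dd\ga)$ under the projection on $a$. It is nonnegative and, for large $n$, supported in $\{|a|\ge1/\ell\}$. Proposition~\ref{prop:sig} and Markov's inequality give
\[
\int\frac{|V(e^{-u})-S(e^{-u})|}{\tau(u)}\,\dd u\le\ell^3,
\]
where $u$ ranges over $[\log8,\ell-3\log\ell]$, here and below. By Step 1, $Q(C,\nu_0)\le\ell^3\De^{-\epsilon}<\De^{-\delta}-1$. Hence $C$ and $\wh C$ belong to $\wh I(\delta)$.

\emph{Step 3: length.} Suppose that $Q(c,\nu)<\De^{-\delta}$, and let $R(u)=c-C+\int e^{au}\,(\nu-\nu_0)(\dd a)$. By Steps 1 and 2, $\int|R|/\tau\,\dd u\le2\De^{-\delta-\epsilon}$. Take $\varphi$ and $F$ from Lemma~\ref{lem:weights}, with $\epsilon$ in place of $\delta$. Because $F\ge0$ and $\nu\ge0$,
\[
c-C=\int\varphi R\,\dd u-\int F\,\dd\nu+\int F\,\dd\nu_0\le\int\varphi R\,\dd u+\int F\,\dd\nu_0\lec\De^{r-\delta-2\epsilon}.
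\]
Next, use the weight $\varphi-\ell^2\varphi''$. Its transform $(1-\ell^2s^2)F(s)$ equals $1$ at $0$ and is nonpositive on the support of $\nu$. The same computation now gives $C-c\lec\ell^2\De^{r-\delta-2\epsilon}$. Thus $|c-C|\le\De^{r-2\delta}$ for large $n$.
\end{proof}

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{app:low}

\subsection{Two mixtures with almost equal signature plots}

\begin{Lemma}\label{lem:dual}
For large $n$, there are $c\asymp\De^r$ and a signed measure $\nu$ on $\cK$, supported on $O(\ell)$ points and with $|\nu|(\cK)\le1$, such that $R(u)=c+\int\De^\ga e^{au}\,\nu(\dd a,\dd\ga)$ satisfies
\[
|R^{(p)}(u)|\le2\tau(u)\qquad\text{for }p=0,1,2\text{ and }u\in J=[-2,\ell+2].
\]
\end{Lemma}

\begin{proof}
In the space of continuous functions from $J$ to $\R^3$, let $\mathcal B=\{(y_0,y_1,y_2):|y_p|\le\tau\}$. Let $\mathcal D$ be the set of triples $(y,y',y'')$ with $y(u)=\int\De^\ga e^{au}\,\dd\nu$ and $|\nu|(\cK)\le1$. The set $\mathcal B+\mathcal D$ is convex and has nonempty interior.

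Suppose that $c>0$ and $(c,0,0)\notin\mathcal B+\mathcal D$. By the Hahn--Banach and Riesz theorems, there are signed measures $\varphi_0,\varphi_1,\varphi_2$ on $J$, not all zero, such that $F(s)=\sum_ps^p\int e^{su}\varphi_p(\dd u)$ satisfies
\[
\sum_{p=0}^2\int\tau\,\dd|\varphi_p|+\max_\cK\De^\ga|F(a)|\le cF(0).
\]
In particular, $F(0)>0$, and we may assume that $F(0)=1$. Then
\[
|F(s)|\le c\,(1+|s|)^2\sup_{u\in J}\frac{e^{xu}}{\tau(u)}.
\]
Let $\wt F(s)=F(s)e^{2s}((e^s-1)/s)^2$. By \eqref{eq:tau}, there is an absolute constant $K_0$ such that $|\wt F|\le K_0c\De^{-\ga}$ on the line $\{x=a-\frac12\}$ for $(a,\ga)\in\cP$, and at the point $a$ for $(a,\ga)\in\cK$. Moreover, $|\wt F(s)|e^{-(\ell+6)x_+}$ is bounded on $\bbc$. Therefore
\[
v=\frac1{\ell+6}\log\frac{|\wt F|}{K_0c}
\]
is admissible. From $v(0)\le r\le\frac12$, we get $K_0c\ge e^{-3}\De^r$.

Consequently, $(c,0,0)\in\mathcal B+\mathcal D$ for $c=e^{-4}\De^r/K_0$. As $\mathcal D$ is symmetric, this gives a measure $\nu$ with $|R^{(p)}|\le\tau$ on $J$.

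It remains to reduce the support. Let $N=\lceil5\ell\rceil$. By Carath\'eodory's theorem, there is a signed measure on at most $N+2$ points of $\cK$, with total variation at most $1$, that gives the same integrals as $\nu$ to $\De^\ga a^i$ for $i=0,\dots,N$. For $|a|\le1$, $u\in J$ and $p\le2$, the function $a^pe^{au}$ differs from a polynomial in $a$ of degree $N$ by at most
\[
\sum_{i\ge N-1}\frac{(\ell+2)^i}{i!}\le e^{1-N}e^{e(\ell+2)}\lec\De^2.
\]
Since $\tau\gtrsim\De^{1/2}$ on $J$, the new measure has the required properties.
\end{proof}

\subsection{Comparison of the Gaussian laws}

Let $\mathcal G=\{2^i\De:i\ge0,\ 2^i<2n\}$. Let $\mathcal S\subset\cK$ consist of the atoms of $\nu$ and, if $\cK\ne\emptyset$, of one maximizer of $\De^\ga h^{-a}$ over $\cK$ for each $h\in\mathcal G$. Then $|\mathcal S|\lec\ell$. Put $\lambda=\lambda_0\ell^{-2}$ and $\epsilon=\ell^{-4}$, where $\lambda_0>0$ is a small constant. For $\omega\in\{0,1\}$, let $\P_\omega$ be the model with the following independent components:
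\begin{itemize}
\item $X-X_0$ is a Brownian motion with variance $1+\omega\epsilon c$ at time $1$;
\item for each $(a,\ga)\in\mathcal S$, there is an fBM with Hurst parameter $(1-a)/2$ and variance $\De^\ga(\lambda+\omega\epsilon\nu(\{(a,\ga)\}))$ at time $1$;
\item the $\varepsilon_i$ are i.i.d.\ $N(0,\De^{\ga_*})$.
\end{itemize}
For small $\lambda_0$ and large $n$, both models belong to $\cM_n(\cN)$. They also satisfy \eqref{eq:U}. This follows from the choice of $\mathcal S$ and from Anderson's inequality, which gives $\RV\ge n\De^{\ga_*}$ with probability tending to $1$.

The two integrated volatilities differ by $\epsilon c\asymp\De^r\ell^{-4}$. By Le Cam's two-point argument, it suffices to show that the total variation distance tends to $0$. We take $X_0$ independent and Gaussian, with a variance so large that $Y_0$ is independent of the increments, and has the law of $X_0$, up to $o(1)$ in total variation. If $\Sigma_\omega$ is the covariance matrix of the $n$ increments, it then remains to prove that
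\begin{equation}\label{eq:goal}
\bigl\|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}\bigr\|\to0,
\end{equation}
where $\|\cdot\|$ is the Frobenius norm.

\emph{Step 1: decomposition into scales.} The mean squared increments of the two models over a lag $t$ differ by $D(t)=\epsilon tR(-\log t)$. Choose a smooth $\chi$, supported in $[\frac12,2]$, with $\sum_{i\in\mathbb Z}\chi(2^{-i}t)=1$ for $t>0$. For $h\in\mathcal G$, put $D_h(t)=D(|t|)\chi(|t|/h)$ and $T_h=(D_h((i-i')\De))_{i,i'=0}^n$. If $\nabla$ is the $n\times(n+1)$ difference matrix, then
\[
\Sigma_1-\Sigma_0=-\frac12\sum_{h\in\mathcal G}\nabla T_h\nabla^T.
\]
Fix $h\in\mathcal G$ and let $k=h/\De$. By Lemma~\ref{lem:dual}, $|D_h^{(p)}|\lec\epsilon h^{3/2-p}f(h)$ for $p\le2$. Each of $T_h$, $\nabla T_h$ and $\nabla T_h\nabla^T$ has $O(nk)$ nonzero entries. Hence
\begin{equation}\label{eq:T}
k^{-2}\|T_h\|^2+2\|\nabla T_h\|^2+k^2\|\nabla T_h\nabla^T\|^2\lec\frac nk\,\epsilon^2h^3f(h)^2=(\epsilon hf(h))^2.
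\end{equation}

\emph{Step 2: an autoregressive minorant.} Let $\alpha=e^{-1/k}$ and $\Gamma=(\alpha^{|i-i'|})_{i,i'=0}^n$. We claim that
\begin{equation}\label{eq:minor}
\Sigma_0\gtrsim\lambda hf(h)\,\nabla\Gamma\nabla^T
\end{equation}
in the order of positive semidefinite matrices. Both sides are Toeplitz matrices, so it suffices to compare their symbols on $[-\pi,\pi]$. The symbol of $\nabla\Gamma\nabla^T$ is
\[
\frac{(1-\alpha^2)|1-e^{\mathrm it}|^2}{|1-\alpha e^{\mathrm it}|^2}\lec k^{-1}\min(1,(kt)^2).
\]
By the choice of $\mathcal S$, the model $\P_0$ has a component $(a,\ga)\in\cP$ with $a\in[0,2]$ and $\De^\ga h^{-a}\gtrsim f(h)$. (If the maximum in \eqref{eq:f} is attained at some $a<0$, take the price.) The increments of this component are fractional Gaussian noise or differenced white noise. Their symbol is
\[
\gtrsim\lambda\De^{\ga+1-a}|t|^a=\lambda\De\cdot\De^\ga h^{-a}|kt|^a\gtrsim\lambda\De f(h)\min(1,(kt)^2).
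\]
Since $h/k=\De$, this proves \eqref{eq:minor}.

\emph{Step 3: conclusion.} For $y\in\R^{n+1}$,
\[
y^T\Gamma^{-1}y=y_0^2+\frac1{1-\alpha^2}\sum_{i=1}^n(y_i-\alpha y_{i-1})^2\lec k|\nabla y|^2+k^{-1}|y|^2.
\]
Here we bounded $y_0^2$ by averaging the inequality $y_0^2\le2y_i^2+2i|\nabla y|^2$ over $0\le i\le k/2$. With $P=k\nabla^T\nabla+k^{-1}\mathrm{Id}$, it follows that
\[
\|\Gamma^{-1/2}T_h\Gamma^{-1/2}\|^2=\operatorname{tr}(\Gamma^{-1}T_h\Gamma^{-1}T_h)\lec\operatorname{tr}(PT_hPT_h).
\]
The last trace is the left-hand side of \eqref{eq:T}. By \eqref{eq:minor}, the squared operator norm of $\Sigma_0^{-1/2}\nabla\Gamma^{1/2}$ is $\lec(\lambda hf(h))^{-1}$. Therefore
\[
\bigl\|\Sigma_0^{-1/2}\nabla T_h\nabla^T\Sigma_0^{-1/2}\bigr\|\lec\frac{\epsilon hf(h)}{\lambda hf(h)}\lec\ell^{-2}.
\]
Summing over the $O(\ell)$ scales in $\mathcal G$ proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.\qed

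\end{document}
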